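\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\Pr{\mathop{\mathbf{Pr}}}
\def\E{\mathop{\mathbf{E}}}
\def\THR{\mathrm{THR}}
\def\MAJ{\mathrm{MAJ}}
\def\R{\mathcal{R}}
\def\eps{\varepsilon}

\title{Tight Bounds for Multiparty Karchmer -- Wigderson Games and Threshold Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of multiparty Karchmer -- Wigderson games for threshold functions. For every constant $k\ge3$, both the monotone and the non-monotone $k$-party game for the $(n+1)$-out-of-$(kn+1)$ threshold have complexity $\Theta(\log n\log\log n)$. The smallest formula for this function made of $2$-out-of-$(k+1)$ gates has size $n^{\Theta(\log\log n)}$, even if variables may be negated. This answers two questions of Kozachinskiy and Podolskii in the negative. We also find the optimal trade-off between formula size and resilience in the approach of Cohen et al.\ (CRYPTO 2013) to secure computation. The lower bounds come from a switching lemma for three-party protocols.
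\end{abstract}

\tableofcontents

\section{Introduction}

The games of Karchmer and Wigderson~\cite{KW90} describe circuit depth by two-party communication. Kozachinskiy and Podolskii~\cite{KP22} found a $k$-party version, which describes the depth of circuits made of threshold gates. Its central example is the following problem. Each of $k$ parties holds a subset of $\{1,\dots,kn+1\}$ with at most $n$ elements, and they have to name an element that nobody holds.

Two parties can do this with $O(\log n)$ bits, since Majority has monotone formulas of logarithmic depth~\cite{AKS83,Val84}. For $k\ge3$ the best published bounds, to our knowledge, are the trivial $\Omega(\log n)$ and the $O(\log^2n)$ of binary search~\cite{KP22}. We show that the answer is $\Theta(\log n\log\log n)$. We begin with what this means for circuits.

\subsection{Applications to circuits}

Let $\THR^b_a$ be the function of $b$ bits that equals $1$ when at least $a$ of them are $1$. Cohen et al.~\cite{C13} studied how to build large threshold functions from small ones, without constants. For $k=2$, the function $\THR^{kn+1}_{n+1}$ has explicit formulas of depth $O(\log n)$ made of $\THR^{k+1}_2$ gates~\cite{KP22}. For $k\ge3$, Cohen et al.\ reached this depth only for inputs whose fraction of ones differs from $1/k$ by $\Omega(1/\sqrt{\log n})$. Kozachinskiy and Podolskii computed the function exactly by circuits of polynomial size and depth $O(\log^2n)$. They asked whether depth $O(\log n)$ is possible, and whether it is possible at least with negated variables. We find the optimal depth in both cases.

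\begin{theorem}\label{thm:exact}
Let $k\ge3$ be a constant. Over $\THR^{k+1}_2$ gates and variables, the function $\THR^{kn+1}_{n+1}$ has circuit depth $\Theta(\log n\log\log n)$ and formula size $n^{\Theta(\log\log n)}$. Both bounds remain true over $\THR^{k+1}_2$ gates and literals.
\end{theorem}

The same is proved for every distance from the critical fraction $1/k$. Following~\cite{KP22}, we write $C\le f$ if the circuit $C$ outputs $0$ on all of $f^{-1}(0)$. For integers $N$ and $t=(1-\eps)N/k$, where $0<\eps\le1/2$, put
\[
\Gamma(N,\eps)=\log N+\log\frac1\eps\cdot\log\log\frac1\eps .
\]

\begin{theorem}\label{thm:gap}
Let $k\ge3$ be a constant, and let $N,t,\eps$ be as above. Among circuits $C\le\THR^N_{t+1}$ made of $\THR^{k+1}_2$ gates and variables, the least depth is $\Theta(\Gamma(N,\eps))$. Among such formulas, the least size is $2^{\Theta(\Gamma(N,\eps))}$. Both bounds remain true if literals are allowed.
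\end{theorem}

The lower bounds hold for any fixed finite set of gates from the class $Q_k$ defined below. This includes all gates $\THR^b_a$ with $b>k(a-1)$.

\subsection{Applications to multiparty secure computations}

The motivation of~\cite{C13} was player emulation~\cite{HM00}. A protocol for four players that tolerates one active corruption is composed with itself along a formula $F$ of $\THR^4_2$ gates. The result tolerates every corrupted set on which $F$ is $0$. Its overhead is at least the size of $F$ and at most exponential in the depth of $F$. So a formula of logarithmic depth would give efficient protocols with the optimal resilience $t<N/3$. Theorem~\ref{thm:gap} says how close to this resilience the method can get.

\begin{corollary}\label{cor:mpc}
Let $t=(1-\eps)N/3$ with $0<\eps\le1/2$. Polynomial-size formulas $F\le\THR^N_{t+1}$ made of $\THR^4_2$ gates and variables exist if and only if $\eps\ge N^{-O(1/\log\log N)}$. In this range they can be chosen to have depth $O(\log N)$.
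\end{corollary}

This limits the method and not secure computation in general. Over fields, efficient protocols for $t<N/3$ are classical~\cite{BGW88}.

\subsection{Multiparty Karchmer -- Wigderson games and the main result}

We recall the games of~\cite{KP22}. A function $f$ belongs to $Q_k$ if any $k$ vectors from $f^{-1}(0)$ have a common zero. In the \emph{$Q_k$-game} for $f$, each of $k$ parties sees one vector from $f^{-1}(0)$, and they must find a common zero. In the \emph{$R_k$-game} it is enough to find a coordinate where all $k$ vectors agree, together with their common value. These are the analogs of the monotone and the general Karchmer -- Wigderson games.

\begin{theorem}\label{thm:games}
Let $k\ge3$ be a constant, and let $N,t,\eps$ be as above. The $Q_k$-game and the $R_k$-game for $\THR^N_{t+1}$ both have deterministic communication complexity $\Theta(\Gamma(N,\eps))$.
\end{theorem}

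The main part of this theorem is the lower bound. The matching protocol is much simpler.

\subsection{Our techniques: a switching lemma for three parties}

A \emph{box} is a product $B=A_1\times A_2\times A_3$ of three sets of Boolean vectors. Let $L(B)$ be the least number of leaves in a protocol that finds, for each triple in $B$, a coordinate where the three vectors agree. Let $\kappa(B)$ be the least size of a set of coordinates that contains an answer for every triple in $B$.

The random restriction $\R_p$ leaves each coordinate free with probability $p$. At every other coordinate it requires one random party to hold $1$ and another to hold $0$. Thus only free coordinates can be answers.

\begin{theorem}[Switching lemma]\label{thm:switch}
Let $\Lambda$ be sufficiently large and $p=2^{-\Lambda}$. Every box $B$ with $L(B)\le2^{\Lambda\log\Lambda/200}$ satisfies
\[
\Pr_{\rho\sim\R_p}\bigl[\kappa(B|_\rho)>\Lambda^{0.7}\bigr]\le e^{-\Lambda^{1.3}}.
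\]
\end{theorem}

So protocols of size $(1/p)^{\Omega(\log\log(1/p))}$ collapse. Nothing like this holds for two parties, by Valiant's formula~\cite{Val84}.

Here is a sketch of the proof. Suppose we know that protocols of some size collapse under $\R_p$. We cut a larger protocol into pieces of this size. We then show that most pieces do more than collapse: they become \emph{empty}.

To see why, suppose that a piece survives with a single answer $j$. Then the value at $j$ is forced both for party~1 and for party~2. Party~2 has only about $1/p$ coordinates that would be forced if they were free, or else the piece is about to become empty anyway. Fix all the constraints of party~2. The opposite constraints on these coordinates are still distributed at random between parties 1 and~3. This is where the third party is needed. The survival of party~1 is a monotone function of these random choices, and a monotone function has total influence $O(\sqrt w)$ on any $w$ variables. So only about $p^{-1/2}$ of the coordinates are forced for party~1 too. One of them is free with probability about $\sqrt p$.

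This extra factor raises the shrinkage exponent by a constant whenever $\log(1/p)$ is multiplied by a constant, which gives the $\log\log$. To iterate without loss, we need the factor with overwhelming probability, although the pieces are arbitrarily correlated. We obtain it by an entropy argument, after setting aside a few popular coordinates.

Several ingredients have a history. Shrinkage goes back to Subbotovskaya~\cite{Sub61}, and H\aa stad proved both the classical switching lemma and the optimal shrinkage of De Morgan formulas~\cite{Has86,Has98}. Cutting formulas into small pieces, and treating frequent variables separately, are ideas from~\cite{IMZ12,KR13,Tal14}. Our Lemma~\ref{lem:erase} is a variant of the pinning lemma~\cite{Mon08,RT12}. The upper bound refines the binary search of~\cite{KP22} by counting modulo small numbers, in the spirit of Brodal and Husfeldt~\cite{BH96}.

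\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:many} shows that most pieces become empty, and Section~\ref{sec:switch} deduces Theorem~\ref{thm:switch}. Section~\ref{sec:upper} gives the protocol. Section~\ref{sec:derive} derives the remaining results, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm. Constants in asymptotic notation may depend on $k$. The size of a formula is its number of leaves. Protocols are deterministic, tree-like and number-in-hand, and all messages are public. We use one result on the games as a black box.

\begin{theorem}[\cite{KP22}]\label{thm:KP}
Let $k\ge2$ be a constant and $f\in Q_k$. If the $Q_k$-game for $f$ can be solved with $d$ bits, then there is a circuit $C\le f$ of depth $O(d)$ made of $\THR^{k+1}_2$ gates and variables.
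\end{theorem}

\subsection{Boxes and restrictions}

A \emph{box} on a finite set $X$ is a product $B=A_1\times A_2\times A_3$ with $A_i\subseteq\{0,1\}^X$. A coordinate $j$ \emph{solves} a triple if $x^1_j=x^2_j=x^3_j$. Let $L(B)$ be the least number of leaves in a protocol that outputs a solving coordinate for every triple in $B$. A set $J\subseteq X$ is a \emph{certificate} for $B$ if every triple in $B$ is solved by some $j\in J$. Let $\kappa(B)$ be the least size of a certificate. Both quantities are $0$ for an empty box, and $\infty$ if some triple has no solving coordinate.

A \emph{pattern} is an ordered pair $(a,b)$ of distinct parties. At coordinate $j$ it imposes the \emph{constraints} $x^a_j=1$ and $x^b_j=0$, and leaves the third party unconstrained. There are six patterns. A coordinate fails to solve a triple exactly when the triple satisfies some pattern there.

A \emph{restriction} $\rho$ assigns to each coordinate a pattern or the symbol $*$. Coordinates assigned $*$ are \emph{free}, and the others are \emph{fixed}. Let $A_i|_\rho$ consist of the vectors of $A_i$ that meet all constraints on party $i$, projected to the free coordinates. Put $B|_\rho=A_1|_\rho\times A_2|_\rho\times A_3|_\rho$. We call $J\subseteq X$ a certificate for $B|_\rho$ if the free part of $J$ is one. If $\sigma$ is a restriction of the free coordinates of $\rho$, then $\rho\sigma$ denotes the combined restriction.

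Let $\pi_p$ give probability $p$ to $*$ and $(1-p)/6$ to each pattern, and let $\R_p=\pi_p^X$. If $\rho\sim\R_p$ and $\sigma\sim\R_q$, then $\rho\sigma\sim\R_{pq}$.

\begin{lemma}\label{lem:basic}
Let $B$ be a box.
\begin{enumerate}[(a)]
\item $\kappa(B)\le L(B)\le8^{\kappa(B)}$.
\item A certificate for $B$ is a certificate for every $B|_\rho$.
\item Let $\xi$ range over the restrictions that fix exactly the set $J$. Then $J$ is a certificate for $B$ if and only if all $B|_\xi$ are empty. If each $B|_\xi$ has a certificate $J_\xi$, then $J\cup\bigcup_\xi J_\xi$ is a certificate for $B$.
\item If the leaves of a protocol partition $B$ into boxes $B_1,\dots,B_M$, then $L(B|_\rho)\le\sum_uL(B_u|_\rho)$ for every $\rho$.
\item If $\kappa(B)\le S$, then $\Pr_{\rho\sim\R_p}[\kappa(B|_\rho)>r]\le(Sp)^r$ for every integer $r\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the outputs of a protocol form a certificate, and the parties can announce all their bits on a certificate. Parts (b) and (c) follow from the description of non-solving coordinates by patterns. For (d), each party extends its input to a vector of $A_i$ that meets its constraints. The parties run the given protocol and, if they reach $B_u$, continue with an optimal protocol for $B_u|_\rho$. Unreachable branches are deleted. Part (e) follows from (b) and a union bound over the $r$-subsets of a certificate.
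\end{proof}

\begin{lemma}\label{lem:cut}
Let $1\le S_0\le S$ and $L(B)\le S$. Then some protocol partitions $B$ into at most $8S/S_0$ boxes $B_u$ with $L(B_u)\le S_0$.
\end{lemma}
\begin{proof}
Take a protocol tree that solves $B$. If it has at most $S_0$ leaves, one box suffices. We show by induction that $8S/S_0-3$ boxes suffice for a tree with exactly $S>S_0$ leaves.

Descend from the root, always to a child with the larger number of leaves. Let $v$ be the last node on this path with at most $S_0$ leaves outside its subtree. The parties say in turn whether their inputs are consistent with the path to $v$, and stop at the first ``no''. This gives three boxes on which $v$ is never reached, so each has $L\le S_0$. On the remaining box the parties are at $v$.

If $v$ is a leaf, we have four boxes. Otherwise the parties make the move at $v$, and we recurse into the two subtrees. Their sizes $S_1\ge S_2$ satisfy $S_1+S_2\le S$ and $S_1<S-S_0$. According to whether two, one or none of them exceed $S_0$, the number of boxes is at most
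\[
8(S_1+S_2)/S_0-3,\qquad 8S_1/S_0+1,\qquad\text{or}\qquad5.
\]
Each of these is at most $8S/S_0-3$.
\end{proof}

\subsection{Relative entropy}

Let $D(\cdot\|\cdot)$ denote relative entropy, with natural logarithms. We use its convexity, the chain rule, data processing, Pinsker's inequality, and the variational inequality
\begin{equation}\label{eq:var}
\E\nolimits_\nu\Psi\le D(\nu\|\mu)+\ln\E\nolimits_\mu e^{\Psi}.
\end{equation}
For a vector $Y$, let $Y_{-j}$ be $Y$ without its $j$th entry.

\begin{lemma}\label{lem:erase}
Let $Z=(Z_j)_{j\in X}$ be a random vector with $D(Z\|\pi^X)\le m$. Obtain $Y$ from $Z$ by treating the coordinates independently: each is first erased with probability $\eta$ and then passed through a fixed random map. Let $\pi'$ be the distribution of $Y_j$ when $Z_j\sim\pi$. Let $\Delta_j$ be the total variation distance from $\pi'$ to the conditional distribution of $Y_j$ given $Y_{-j}$. Then
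\[
D(Y\|(\pi')^X)\le m\qquad\text{and}\qquad\sum_j\E\Delta_j^2\le\frac m{2\eta}.
\]
\end{lemma}
\begin{proof}
The first bound is data processing. For $V\subseteq X$ put $d(V)=D(Z_V\|\pi^V)\in[0,m]$. For $j\notin V$, the difference $d_j(V)=d(V\cup\{j\})-d(V)$ is the expected divergence from $\pi$ of the distribution of $Z_j$ given $Z_V$. By convexity it increases with $V$.

Let $g(\alpha)=\E d(V)$, where $V$ contains each coordinate independently with probability $\alpha$. Then $g'(\alpha)=\sum_j\E d_j(V\setminus\{j\})$ is nondecreasing, and so $g'(1-\eta)\le m/\eta$.

Now let $V$ be the set of coordinates that are not erased. The vector $Y_{-j}$ is computed from $V\setminus\{j\}$, $Z_{V\setminus\{j\}}$ and fresh randomness. The entry $Y_j$ is computed from $Z_j$ and independent fresh randomness. By convexity and data processing, the expected divergence from $\pi'$ of $Y_j$ given $Y_{-j}$ is at most $\E d_j(V\setminus\{j\})$. Apply Pinsker's inequality and sum over $j$.
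\end{proof}

\section{Restricting many boxes at once}\label{sec:many}

Throughout this section $B_u=A_{u,1}\times A_{u,2}\times A_{u,3}$, for $u=1,\dots,M$, are boxes on the same set of coordinates. Our goal is the following statement.

\begin{proposition}\label{prop:many}
Let $p$ be smaller than a suitable absolute constant. Let $r\ge1$ be an integer and $m\ge2$, with $(120m)^r\le p^{-1/20}$ and $1\le M\le e^m$. Assume that
\[
\Pr_{Y\sim\R_p}\bigl[\kappa(B_u|_Y)>r\text{ for some }u\bigr]\le e^{-m}/4.
\]
Then, with probability at least $1-e^{-m}$ over $Z\sim\R_{p/2}$, some set of at most $p^{-5}$ coordinates is a certificate for all but at most $p^{1/4}M$ of the boxes $B_u|_Z$.
\end{proposition}

Once this set of coordinates is fixed, all those boxes become empty.

\subsection{Certificates of size one}

\begin{definition}\label{def:decided}
Fix $W\ge1$ and $\lambda>0$. The following notions refer to a restriction $Y$.
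\begin{itemize}
\item A coordinate $j$ is \emph{frozen} in $B_u$ if $j$ is free, $A_{u,2}|_Y$ is nonempty, and all vectors of $A_{u,2}|_Y$ agree at $j$.
\item The box $B_u$ \emph{selects} $j$ if $j$ is frozen in $B_u$ and at most $W$ coordinates are frozen in $B_u$.
\item A coordinate is \emph{popular} if more than $\lambda M$ boxes select it.
\item The box $B_u$ is \emph{decided} if $B_u|_Y$ is nonempty and $B_u$ selects an unpopular coordinate $j$ such that $\{j\}$ is a certificate for $B_u|_Y$.
\end{itemize}
\end{definition}

There are at most $W/\lambda$ popular coordinates. If $\{j\}$ is a certificate for a nonempty box, then all vectors of its three sets have the same value at $j$.

The next lemma makes precise the computation sketched in the introduction. It allows the distribution of the restriction to differ from $\R_p$, because we will condition on a rare event.

\begin{lemma}\label{lem:one}
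Let $0<p\le1/2$ and $m\ge1$. Let $Y$ be a random restriction with $D(Y\|\R_p)\le m$. Let $\Delta_j$ be the total variation distance from $\pi_p$ to the distribution of $Y_j$ given $Y_{-j}$, and assume $\sum_j\E\Delta_j^2\le p^2/\lambda$. Then the expected number of decided boxes is at most $50(m+W)\sqrt p\,M$.
\end{lemma}
\begin{proof}
We define three functions of $Y_{-j}$. To evaluate them, first set $Y_j=*$. Put $\phi_{u,j}=1$ if now $B_u$ selects $j$ and $j$ is unpopular, and $\phi_{u,j}=0$ otherwise. When $\phi_{u,j}=1$, let $\beta_{u,j}$ be the common value at $j$ of the vectors in $A_{u,2}|_Y$. Put $\psi_{u,j}=1$ if $\phi_{u,j}=1$, the set $A_{u,1}|_Y$ is nonempty, and all its vectors equal $\beta_{u,j}$ at $j$. Otherwise put $\psi_{u,j}=0$.

Let $\Phi_j=\frac1M\sum_u\phi_{u,j}$, so that $\Phi_j\le\lambda$, and let
\[
a=\sum_j\E\Phi_j,\qquad b=\frac1M\sum_{u,j}\E\psi_{u,j},\qquad\delta=\sum_j\E[\Phi_j\Delta_j].
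\]
The Cauchy--Schwarz inequality gives $\delta\le\sqrt{\lambda a}\sqrt{p^2/\lambda}=p\sqrt a$.

Given $Y_{-j}$, the probability that $Y_j=*$ is within $\Delta_j$ of $p$. Each box selects at most $W$ coordinates, so
\[
W\ge\sum_j\E[\mathbf1_{Y_j=*}\Phi_j]\ge pa-\delta\ge pa-p(a+1)/2.
\]
It follows that
\begin{equation}\label{eq:a}
pa\le3W,\qquad\delta\le2W\sqrt p.
\end{equation}
Every decided box $B_u$ has a free coordinate $j$ with $\psi_{u,j}=1$. Hence the expected fraction of decided boxes is at most
\begin{equation}\label{eq:fraction}
\frac1M\sum_{u,j}\E[\mathbf1_{Y_j=*}\psi_{u,j}]\le pb+\delta.
\end{equation}

It remains to bound $b$. Suppose that $\phi_{u,j}=1$. Exactly two patterns constrain party~2 to the value $\beta_{u,j}$. One of them, which we call $+$, gives the opposite value to party~3. The other, which we call $-$, gives it to party~1. Let $\zeta_{u,j}$ be $+1$ or $-1$ if $\phi_{u,j}=1$ and $Y_j$ is the corresponding pattern. In all other cases let $\zeta_{u,j}=0$. Put $S_u=\sum_j\zeta_{u,j}$, and let $F_u$ be the indicator of $A_{u,1}|_Y\ne\emptyset$.

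Fix $Y_{-j}$ with $\phi_{u,j}=1$. The pattern $+$ leaves party~1 unconstrained, and the pattern $-$ forbids it the value $\beta_{u,j}$. So the values of $F_u$ under these two patterns differ by exactly $\psi_{u,j}$. Comparing the conditional distribution of $Y_j$ with $\pi_p$, we get, for every $Y_{-j}$,
\[
\E[F_u\zeta_{u,j}\mid Y_{-j}]\ge\frac{1-p}6\,\psi_{u,j}-2\Delta_j\phi_{u,j}.
\]
Summing over $j$ and averaging over $u$ gives
\begin{equation}\label{eq:b}
\frac b{12}\le\frac1M\sum_u\E|S_u|+2\delta.
\end{equation}

The \emph{view} of party~2 consists of the set of free coordinates and the constraints on party~2. It determines all $\phi_{u,j}$ and $\beta_{u,j}$, and hence also which $\zeta_{u,j}$ are nonzero. Under $\R_p$, conditioned on the view, $S_u$ is a sum of at most $\sum_j\phi_{u,j}$ independent uniform signs. Therefore
\[
\E\nolimits_{\R_p}\exp\Bigl(\sqrt p\,|S_u|-\frac p2\sum_j\phi_{u,j}\Bigr)\le2.
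\]
Apply \eqref{eq:var}, average over $u$, and use \eqref{eq:a}:
\[
\frac{\sqrt p}M\sum_u\E|S_u|\le m+\ln2+\frac{pa}2\le2(m+W).
\]
Now \eqref{eq:b} gives $pb\le24(m+W)\sqrt p+12\delta$. Together with \eqref{eq:a} and \eqref{eq:fraction}, this proves the lemma.
\end{proof}

\subsection{Small certificates}

We reduce small certificates to certificates of size one by fixing a few more coordinates at random.

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Set
\[
h=\lceil4m\rceil,\quad\theta_0=\frac1{2h},\quad\gamma=\frac18\Bigl(\frac{\theta_0}{12}\Bigr)^r,\quad W=\frac6{\theta_0\gamma},\quad\lambda=p^4.
\]
We use Definition~\ref{def:decided} with these $W$ and $\lambda$. Since $\theta_0\ge1/(10m)$, the assumptions give
\begin{equation}\label{eq:sizes}
m,r\le p^{-1/20},\qquad\gamma\ge p^{1/20}/8,\qquad W\le4p^{-1/10}.
\end{equation}

Take $Y\sim\R_p$. We extend it in two independent ways. The first is $Z=Y\sigma$ with $\sigma\sim\R_{1/2}$. The second is $Y\omega$, where $\theta$ is uniform in $[\theta_0/2,\theta_0]$ and $\omega\sim\R_{1-\theta}$.

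Let $H=H(Y)$ be the set of coordinates that are popular under $Y\omega$ with probability at least $\gamma/r$, given $Y$. Then
\[
|H|\le\frac W\lambda\cdot\frac r\gamma\le p^{-5}.
\]
Call $u$ \emph{robust} for $Y$ if, with probability at least $1/2$ over $\tau\sim\R_{1-\theta_0}$, the set $H$ is not a certificate for $B_u|_{Y\tau}$.

\medskip\noindent\textbf{Claim 1.} \emph{If $u$ is not robust for $Y$, then, given $Y$, the set $H$ is a certificate for $B_u|_Z$ with probability at least $1-2^{-h}$.}

\smallskip
The argument is in the style of Bollob\'as and Thomason~\cite{BT87}. Generate $\sigma$ as follows. Each free coordinate of $Y$ goes to one of $h$ bins $V_1,\dots,V_h$, with probability $\theta_0$ for each bin, and otherwise to no bin. Coordinates in bins receive uniform patterns. Let $\alpha(V)$ be the probability that $H$ is not a certificate after only $V$ is fixed at random. By Lemma~\ref{lem:basic}(b), the function $\alpha$ is nonincreasing, and the failure probability in the claim is at most $\E\prod_i\alpha(V_i)$.

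Change the rule for one coordinate, so that it enters the bins independently, each with probability $\theta_0$. Condition on the other coordinates. For suitable $c\ge0$ and $b_i\in[0,1]$, the expectation changes from $c(1-\theta_0\sum_ib_i)$ to $c\prod_i(1-\theta_0b_i)$, so it does not decrease. Once this is done for all coordinates, the bins are independent. The expectation is then $(\E\alpha(V_1))^h<2^{-h}$. This proves Claim~1.

\medskip\noindent\textbf{Claim 2.} \emph{If $u$ is robust for $Y$ and $\kappa(B_u|_Y)\le r$, then, given $Y$, the box $B_u$ is decided under $Y\omega$ with probability at least $2\gamma$.}

\smallskip
Let $J$ be a certificate for $B_u|_Y$ consisting of at most $r$ free coordinates. Fix $\theta$, reveal $\omega$ outside $J$, and keep $J$ free for now. Call the resulting box $B'$. By robustness and Lemma~\ref{lem:basic}(b), with probability at least $1/2$ the set $H$ is not a certificate for $B'$.

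In that case choose a maximal set $J'$ with $J\cap H\subseteq J'\subseteq J$ that is not a certificate for $B'$. Since $J$ is a certificate, there is $j\in J\setminus J'$, and $J'\cup\{j\}$ is a certificate. By Lemma~\ref{lem:basic}(c), some assignment $\xi$ of patterns to $J'$ leaves $B'|_\xi$ nonempty. The set $\{j\}$ is a certificate for $B'|_\xi$. With probability at least $(\theta/6)^r$, the restriction $\omega$ equals $\xi$ on $J'$ and leaves $J\setminus J'$ free. Altogether, with probability at least $\frac12(\theta_0/12)^r=4\gamma$,
\begin{equation}\label{eq:tight}
B_u|_{Y\omega}\text{ is nonempty and has a certificate }\{j\}\text{ with }j\in J\setminus H.
\end{equation}

In this event $j$ is frozen in $B_u$. So $B_u$ is decided unless $j$ is popular or more than $W$ coordinates are frozen in $B_u$. By the definition of $H$, the probability that some element of $J\setminus H$ is popular is at most $\gamma$.

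To count frozen coordinates, let $g(\theta)$ be the probability that $A_{u,2}|_{Y\omega}\ne\emptyset$ for a given $\theta$. Two of the six patterns at a frozen coordinate make this set empty. Differentiating coordinate by coordinate, we get
\[
-g'(\theta)\ge\tfrac13\E[\text{number of coordinates frozen in }B_u\mid\theta].
\]
Integrate over $[\theta_0/2,\theta_0]$. The expected number of frozen coordinates is at most $6/\theta_0$, so it exceeds $W$ with probability at most $\gamma$. Subtracting these two errors from the probability of \eqref{eq:tight} proves Claim~2.

\medskip
Let $G$ be the event that the conclusion of the proposition fails for $Z$. It depends only on $Z$. Suppose that $\Pr[G]>e^{-m}$. We estimate in two ways the expected number of boxes decided under $Y\omega$, conditioned on $G$.

Consider two exceptional events. The first is that $\kappa(B_u|_Y)>r$ for some $u$. The second is that $H$ fails to be a certificate for $B_u|_Z$ for some non-robust $u$. Each has probability at most $e^{-m}/4$: the first by assumption, and the second by Claim~1, as $M2^{-h}\le e^{-m}/4$. So, conditioned on $G$, neither occurs with probability at least $1/2$. In that case more than $p^{1/4}M$ indices satisfy the assumptions of Claim~2, since $|H|\le p^{-5}$ and $G$ holds. Given $Y$, the restriction $\omega$ is independent of $G$. Hence the conditional expectation is at least
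\[
\tfrac12\cdot p^{1/4}M\cdot2\gamma\ge p^{0.3}M/8.
\]

For the upper estimate, fix $\theta$. Conditioned on $G$, we have $D(Z\|\R_{p/2})=\ln(1/\Pr[G])\le m$. Given $Z$, the restriction $Y$ is obtained by freeing each coordinate independently with probability $\eta=p/(2-p)\ge p/2$. Conditioning on $G$ does not change this rule. Next, $Y\omega$ is obtained from $Y$ by independent random maps on the coordinates. Thus Lemma~\ref{lem:erase} applies with $\pi'=\pi_q$, where $q=p(1-\theta)\in[p/2,p]$. It gives
\[
D(Y\omega\|\R_q)\le m,\qquad\sum_j\E\Delta_j^2\le m/p\le q^2/\lambda.
\]
By Lemma~\ref{lem:one}, with $q$ in place of $p$, and by \eqref{eq:sizes}, the conditional expectation is at most $250p^{0.4}M$. This holds for every $\theta$. For small $p$ the two estimates contradict each other.
\end{proof}

\section{Proof of the switching lemma}\label{sec:switch}

Fix a large $\Lambda$. All asymptotic estimates in this section are as $\Lambda\to\infty$. Put
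\[
\ell_0=\Lambda^{0.9},\qquad r=\lfloor\Lambda^{0.7}\rfloor,\qquad d=\Lambda^{0.8},
\]
and, for real $\ell\in[\ell_0,\Lambda]$, put
\[
s(\ell)=\frac\ell{20}\log\frac\ell{\ell_0},\qquad m(\ell)=\Lambda^{1.4}-\Lambda^{0.3}\ell.
\]
We have $s(\Lambda)=\Lambda\log\Lambda/200$ and $m(\Lambda)\ge\Lambda^{1.3}$. So Theorem~\ref{thm:switch} is the case $\ell=\Lambda$ of the next proposition.

\begin{proposition}\label{prop:induction}
Let $\ell\in[\ell_0,\Lambda]$. Every box $B$ with $L(B)\le2^{s(\ell)}$ satisfies
\[
\Pr_{\rho\sim\R_{2^{-\ell}}}[\kappa(B|_\rho)>r]\le e^{-m(\ell)}.
\]
\end{proposition}
\begin{proof}
We use induction on $\lceil\ell\rceil$. If $\ell\le8\ell_0$, then $s(\ell)\le\ell/2$. By Lemma~\ref{lem:basic}(a,e), the probability is at most $2^{-r\ell_0/2}\le e^{-\Lambda^{1.4}}$.

Let $\ell>8\ell_0$, and write $\ell=7a+1+d$. Then $a\ge\ell_0$, so the induction hypothesis holds for $a$ and for $6a$. We have
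\[
s(\ell)-s(a)-s(6a)=\frac a{20}\Bigl(\log7+6\log\frac76\Bigr)+O(d\log\Lambda)\le0.21a+o(a).
\]
Since $r=o(a)$, this implies
\begin{equation}\label{eq:gain}
s(\ell)-s(a)-\frac a4+3r+3\le s(6a).
\end{equation}
Also,
\begin{equation}\label{eq:room}
m(a)\ge m(6a)\ge m(\ell)+\Lambda^{1.2}.
\end{equation}
We apply the restriction in three stages, with parameters $2^{-a-1}$, $2^{-6a}$ and $2^{-d}$.

\medskip\noindent\textbf{Stage 1.}
By Lemma~\ref{lem:cut}, some protocol partitions $B$ into $M\le8\cdot2^{s(\ell)-s(a)}$ boxes $B_u$ with $L(B_u)\le2^{s(a)}$. Note that $\ln M\le\Lambda^{1.1}$. Put $p=2^{-a}$ and $m=m(\ell)+2$. By the induction hypothesis and \eqref{eq:room}, a restriction from $\R_p$ leaves some $B_u$ with $\kappa>r$ with probability at most
\[
Me^{-m(a)}\le e^{-m}/4.
\]
The same bound holds for $\R_{p/2}$, by Lemma~\ref{lem:basic}(b). As $r\log(120m)=o(a)$, Proposition~\ref{prop:many} applies.

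So, except with probability $\frac54e^{-m}<\frac15e^{-m(\ell)}$, the restriction $Z\sim\R_{p/2}$ has two properties. First, $\kappa(B_u|_Z)\le r$ for all $u$. Second, a set $H$ of at most $2^{5a}$ free coordinates is a certificate for all but $2^{-a/4}M$ of the boxes $B_u|_Z$. Fix such $Z$ and $H$.

Let $\xi$ be any assignment of patterns to $H$. All but $2^{-a/4}M$ of the boxes $B_u|_{Z\xi}$ are empty, and the others have $L\le8^r$. Lemma~\ref{lem:basic}(d) and \eqref{eq:gain} give
\begin{equation}\label{eq:small}
L(B|_{Z\xi})\le2^{-a/4}M\cdot8^r\le2^{s(6a)}.
\end{equation}

\medskip\noindent\textbf{Stage 2.}
Take $\sigma\sim\R_{2^{-6a}}$ and reveal it first on $H$. Let $H'$ be the part of $H$ that stays free. We have $|H'|\le r$ except with probability $(2^{5a}2^{-6a})^r=2^{-ar}$. Assume this is the case.

At most $6^r$ assignments $\xi$ of patterns to $H$ agree with $\sigma$ on $H\setminus H'$. For each of them, apply the induction hypothesis to the box in \eqref{eq:small}, using the part of $\sigma$ outside $H$. Except with probability $6^re^{-m(6a)}$, all the resulting boxes have certificates of size at most $r$. Then Lemma~\ref{lem:basic}(c) gives
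\[
\kappa(B|_{Z\sigma})\le r+6^rr\le2^{4r}.
\]

\medskip\noindent\textbf{Stage 3.}
Apply $\R_{2^{-d}}$. By Lemma~\ref{lem:basic}(e), the resulting box has $\kappa\le r$ except with probability $(2^{4r-d})^r\le2^{-dr/2}$.

\medskip
The total failure probability is at most
\[
\tfrac15e^{-m(\ell)}+2^{-ar}+6^re^{-m(6a)}+2^{-dr/2}.
\]
The last three terms are $o(e^{-m(\ell)})$, by \eqref{eq:room} and because $ar\ge dr=\Omega(\Lambda^{1.5})$. This completes the induction.
\end{proof}

\section{The protocol}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every constant $k\ge2$, the $Q_k$-game for $\THR^{kn+1}_{n+1}$ can be solved with $O(\log n\log\log n)$ bits.
\end{proposition}

The parties run a binary search, but they count only modulo small numbers. A wrong turn is detected later with a larger modulus. It then reveals an interval with a large surplus of zeros, and this pays for the lost work.

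Let $N=kn+1$. Consider the step function on $[0,N]$ that equals $1-\sum_ix^i_j$ on $(j-1,j]$. Let $z(I)$ be its integral over an interval $I$, and let $|I|$ be the length of $I$. Then $z([0,N])\ge1$ and $-k|I|\le z(I)\le|I|$.

Let $I$, $P$ and $0<\eta\le P/100$ be public. The parties can \emph{measure $I$ modulo $P$ with precision $\eta$}. Each sends its contribution to $z(I)$, reduced modulo $P$ and rounded to precision $\eta/k$. This takes $O(\log(P/\eta))$ bits. It yields a public \emph{reading} $y$ with $-0.1P<y+\eta\le0.9P$, such that some $w\in[y,y+\eta]$ is congruent to $z(I)$ modulo $P$. We call $w$ the \emph{representative}; the parties need not know it. We will use the following fact.
\begin{quote}
$(*)$ Suppose $z(I)\equiv w_0\pmod P$ with $0<w_0\le P/2$. If $I$ is split into at most four intervals and each is measured, then their representatives sum to at least $w_0$.
\end{quote}
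Indeed, the sum is congruent to $w_0$ and exceeds $-0.44P>w_0-P$.

Call a pair $(I,g)$ \emph{$P$-valid} if $g>0$ and $z(I)$ is congruent modulo $P$ to a number in $[g,\min(2g,0.9P)]$. Its \emph{quality} is $g/|I|^2$. For an integer $\tau\ge0$ put $G_\tau=2^{2^\tau}$. Let $P_\tau(g)$ be the least number $2^c$, with $c\in\mathbb Z$, that is at least $100G_\tau^2g$.

\begin{lemma}\label{lem:boost}
Let $P=P_\tau(g)$, and let $(I,g)$ be public and $P$-valid. With $O((\tau+1)2^\tau)$ bits the parties can find a $P$-valid pair $(I',g')$ with $I'\subseteq I$ and $g'\ge g/G_\tau^3$, whose quality is at least $G_\tau$ times that of $(I,g)$.
\end{lemma}
\begin{proof}
For $\tau=0$, split $I$ into four equal parts and measure them with precision $g/8$. By $(*)$, the largest reading $y$ is at least $g/8$. Return its interval, with $g'=y$.

Now assume the lemma for $\tau$. Write $G=G_\tau$, so that $G_{\tau+1}=G^2$, and let $P=P_{\tau+1}(g)$. We describe a \emph{round}. It receives a $P$-valid pair $(I_1,g_1)$ with $g/G^3\le g_1\le G^2g$. It returns a $P$-valid pair $(I',g')$ with $I'\subseteq I_1$, with $g'\ge g_1/G^3$, and with at least $G$ times the quality.

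Put $P_1=P_\tau(g_1)$. Then $P_1\le P$, and both are powers of two, so $P/P_1$ is an integer. Hence $(I_1,g_1)$ is $P_1$-valid. The induction hypothesis gives a $P_1$-valid pair $(I_2,g_2)$. Measure $I_2$, and the parts of $I_1$ to its left and right, modulo $P$ with precision $\eta=g/G^6$. This costs $O(2^\tau)$ bits. Note that $\eta\le g_2$ and $\eta\le P_1/100$.

Let $y_2$ and $w_2$ be the reading and the representative of $I_2$. By $P_1$-validity, either $w_2\ge g_2$ or $w_2\le-0.1P_1$. The sign of $y_2+\eta$ tells the parties which case holds.
\begin{itemize}
\item If $w_2\ge g_2$, return $I_2$ with $g'=\max(y_2,g_2)$.
\item If $w_2\le-0.1P_1$, then by $(*)$ one of the other two parts has representative at least $P_1/20$. The larger of their readings is therefore some $y\ge P_1/25\ge4G^2g_1$. Return the corresponding part, with $g'=y$.
\end{itemize}
In both cases the representative of the returned interval lies in $[g',g'+\eta]$ and is at most $0.9P$. Since $\eta\le g'$, the returned pair is $P$-valid. The bounds on $g'$ and on the quality hold as well.

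Run a round on $(I,g)$. If it returns $g'>G^2g$, the quality has already grown by a factor of $G^2$, and we stop. Otherwise run a second round on its output. In either case the result is as required. The costs satisfy $c_{\tau+1}\le2c_\tau+O(2^\tau)$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The parties announce the weights of their inputs and learn $g=z([0,N])\ge1$. They apply Lemma~\ref{lem:boost} to $([0,N],g)$, with the least $\tau$ such that $G_\tau\ge N^2$. This costs $O(\log N\log\log N)$ bits.

Let $(I',g')$ be the result. Since $|z(I')|\le kN<0.1P$, validity implies $z(I')\ge g'>0$. The quality is at least $1$, so $|I'|^2\le g'\le z(I')\le|I'|$, and hence $|I'|\le1$. Thus $I'$ overlaps at most two unit intervals $(j-1,j]$ in positive length. On one of them the step function is positive, which means that $j$ is a common zero. The parties announce their bits at these coordinates.
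\end{proof}

\section{Derivation of Theorems \ref{thm:exact}, \ref{thm:gap} and \ref{thm:games}}\label{sec:derive}

Fix $k\ge3$, and let $t=(1-\eps)N/k$ with $0<\eps\le1/2$. In particular, $t\ge N/(2k)$.

\begin{proposition}\label{prop:lower}
Every protocol for the $R_k$-game for $\THR^N_{t+1}$ has $2^{\Omega(\Gamma(N,\eps))}$ leaves.
\end{proposition}
\begin{proof}
Give parties $4,\dots,k$ the indicator vectors of disjoint blocks of size $t$. Give the first three parties only vectors that vanish on these blocks. Then no coordinate in a block is an answer. There remain $N'=3t+\eps N$ coordinates. So the protocol has at least $L(B)$ leaves, where $B=A\times A\times A$ and $A$ is the set of vectors in $\{0,1\}^{N'}$ with at most $t$ ones.

No set $J$ of at most $t$ coordinates is a certificate for $B$: give party~1 the indicator of $J$ and the others the zero vector. Hence $L(B)\ge t+1=N^{\Omega(1)}$. This is enough unless $\eps$ is smaller than a constant depending on $k$, which we now assume.

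Define $p=2^{-\Lambda}$ by $p^3=\eps N/N'$. Since $\eps N=N-kt$ is a positive integer, we have $1/N'\le p^3\le k\eps$. Take $\rho\sim\R_p$. The number of coordinates at which a given party is constrained to $1$ is binomial, with mean
\[
\frac{(1-p)N'}3=t-\frac{(p-p^3)N'}3\le t-\frac{pN'}4.
\]
By Chebyshev's inequality it exceeds $t-pN'/8$ with probability at most $64/(p^2N')\le64p$. So with probability at least $1/2$ this happens for none of the three parties.

In that case, let $J$ be any set of at most $pN'/8$ free coordinates. Each party can put ones exactly where it is constrained to, and party~1 can also put ones on $J$. So $J$ is not a certificate for $B|_\rho$. Therefore
\[
\kappa(B|_\rho)>pN'/8\ge p^{-2}/8>\Lambda^{0.7}
\]
with probability at least $1/2$. Theorem~\ref{thm:switch} now gives $\log L(B)>\Lambda\log\Lambda/200$, where $\Lambda\ge\frac13\log\frac1{k\eps}$. Together with $L(B)\ge N^{\Omega(1)}$, this proves the proposition.
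\end{proof}

To pass from formulas to protocols we use balancing in the style of Spira~\cite{Spi71}.

\begin{lemma}\label{lem:spira}
Fix a finite set of gates from $Q_k$. Let $F\le f$ be a formula of size $S$ made of these gates and literals. Then the $R_k$-game for $f$ can be solved with $O(1+\log S)$ bits.
\end{lemma}
\begin{proof}
Suppose a formula over $Q_k$ gates is $0$ under each of $k$ assignments to its leaves. Descending from the root, we find a leaf that is $0$ in all of them.

The parties maintain a formula that is $0$ for each of them, starting with $F$. Each leaf is either a literal or a \emph{marked} leaf, whose $k$ values are public and not all $0$. Let $w$ bound the fan-in. If the current size $S'$ exceeds $4w$, choose a subformula of size between $S'/(2w)$ and $S'/2$. The parties announce its values. If all are $0$, they continue with this subformula. Otherwise they replace it by a marked leaf. In both cases the size is multiplied by at most $1-1/(4w)$.

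When at most $4w$ leaves remain, the parties announce the values of all of them. Some leaf is $0$ for everybody. It is not marked, so it is a literal, and its variable is an answer.
\end{proof}

\begin{proposition}\label{prop:formula}
There is a formula for $\THR^{kn+1}_{n+1}$ of depth $O(\log n\log\log n)$, and a formula $F\le\THR^N_{t+1}$ of depth $O(\Gamma(N,\eps))$, both made of $\THR^{k+1}_2$ gates and variables.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:upper} and Theorem~\ref{thm:KP} give a circuit $C_n\le\THR^{kn+1}_{n+1}$ of the required depth, which we unfold into a formula. As observed in~\cite{KP22}, such a formula computes the function exactly. Indeed, suppose $C_n(x)=0$ for some $x$ with more than $n$ ones. The zeros of $x$ can be covered by $k-1$ vectors of weight at most $n$. Then $C_n$ vanishes on $k$ vectors without a common zero. This contradicts the first paragraph of the proof of Lemma~\ref{lem:spira}.

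For the second formula we use sampling and Valiant's amplification~\cite{Val84}. Put $n=\lceil2(k+1)^2/\eps^2\rceil$. Apply $C_n$ to $kn+1$ variables chosen uniformly and independently. On an input with at most $t$ ones, the number of sampled ones has mean at most $n+1-\eps n$ and variance at most $2n$. So the output is $1$ with probability at most $2/(\eps^2n)\le(k+1)^{-2}$.

Place independent copies of this random formula at the leaves of a complete tree of $\THR^{k+1}_2$ gates, of depth $\lceil\log(N+1)\rceil$. If $q$ is the probability of a $1$ at some level, then $\binom{k+1}2q$ starts at most $1/2$ and at the next level is at most the square of its previous value. So the root is $1$ with probability at most $2^{-N-1}$. By a union bound, some choice gives $F\le\THR^N_{t+1}$. Its depth is $O(\log N+\log n\log\log n)=O(\Gamma(N,\eps))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact}, \ref{thm:gap}, \ref{thm:games} and Corollary~\ref{cor:mpc}]
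Proposition~\ref{prop:lower} gives the lower bound for the $R_k$-game, and hence for the $Q_k$-game. By Lemma~\ref{lem:spira} it gives the lower bound on formula size, with literals and over any fixed finite set of $Q_k$ gates. A circuit of depth $d$ unfolds into a formula of size $2^{O(d)}$, so the lower bound on depth follows.

Proposition~\ref{prop:formula} gives the upper bounds on depth and size. To solve either game, the parties descend in the formula $F$ from the root to a leaf. At each gate they spend $O(1)$ bits to find a child that is $0$ for all of them. This proves Theorems~\ref{thm:gap} and~\ref{thm:games}.

For Theorem~\ref{thm:exact}, take $N=kn+1$, $t=n$ and $\eps=1/N$ in the lower bounds, and use the first formula of Proposition~\ref{prop:formula}. Finally, $\Gamma(N,\eps)=O(\log N)$ holds exactly when $\log(1/\eps)=O(\log N/\log\log N)$. This is Corollary~\ref{cor:mpc}.
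\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item What is the complexity of the games when $k$ grows with $n$? Our lower bound uses only three of the parties.
\item Is there a way to turn four-player protocols into $N$-player protocols with resilience $t<N/3$ and polynomial overhead, in the generality of~\cite{C13}? By Theorem~\ref{thm:exact}, composition along a formula cannot do it.
\item Theorem~\ref{thm:switch} applies to arbitrary boxes. For which other three-party search problems does it give tight bounds?
\end{itemize}

{\small
\begin{thebibliography}{99}

\bibitem{AKS83} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3(1):1--19, 1983.

\bibitem{BGW88} M.~Ben-Or, S.~Goldwasser, and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{STOC}, 1988.

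\bibitem{BT87} B.~Bollob\'as and A.~Thomason. Threshold functions. \emph{Combinatorica}, 7(1):35--38, 1987.

\bibitem{BH96} G.~S. Brodal and T.~Husfeldt. A communication complexity proof that symmetric functions have logarithmic depth. BRICS Report RS-96-1, 1996.

\bibitem{C13} G.~Cohen, I.~B. Damg\aa rd, Y.~Ishai, J.~K\"olker, P.~B. Miltersen, R.~Raz, and R.~D. Rothblum. Efficient multiparty protocols via log-depth threshold formulae. In \emph{CRYPTO}, pages 185--202, 2013.

\bibitem{Has86} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem{Has98} J.~H\aa stad. The shrinkage exponent of De Morgan formulas is 2. \emph{SIAM J. Comput.}, 27(1):48--64, 1998.

\bibitem{HM00} M.~Hirt and U.~Maurer. Player simulation and general adversary structures in perfect multiparty computation. \emph{J. Cryptology}, 13(1):31--60, 2000.

\bibitem{IMZ12} R.~Impagliazzo, R.~Meka, and D.~Zuckerman. Pseudorandomness from shrinkage. In \emph{FOCS}, 2012.

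\bibitem{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM J. Discrete Math.}, 3(2):255--265, 1990.

\bibitem{KR13} I.~Komargodski and R.~Raz. Average-case lower bounds for formula size. In \emph{STOC}, 2013.

\bibitem{KP22} A.~Kozachinskiy and V.~Podolskii. Multiparty Karchmer--Wigderson games and threshold circuits. \emph{Theory of Computing}, 18(15):1--33, 2022. arXiv:2002.07444.

\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4):385--403, 2008.

\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\bibitem{Spi71} P.~M. Spira. On time-hardware complexity tradeoffs for Boolean functions. In \emph{4th Hawaii Symposium on System Sciences}, 1971.

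\bibitem{Sub61} B.~A. Subbotovskaya. Realizations of linear functions by formulas using $\vee$, $\&$, $-$. \emph{Soviet Math. Doklady}, 2:110--112, 1961.

\bibitem{Tal14} A.~Tal. Shrinkage of De Morgan formulae by spectral techniques. In \emph{FOCS}, 2014.

\bibitem{Val84} L.~G. Valiant. Short monotone formulae for the majority function. \emph{J. Algorithms}, 5(3):363--366, 1984.

\end{thebibliography}
}

\end{document}
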